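# Prime values of products of integer-valued polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An irreducible integer-valued polynomial with no fixed prime divisor is expected to represent infinitely many primes. A polynomial that is reducible over $\mathbb Q$ represents only finitely many, and one may ask how many its degree allows. Counting primes of either sign, put
$$P(f)=\#\{m\in\mathbb Z: f(m)\text{ is prime}\}.$$

The answer depends on what is assumed about the factors. For reducible integer-valued polynomials of degree $n$, Chen and Ruzsa [3] showed that the largest value of $\log P(f)$ has order $n/\log n$. For reducible polynomials with integer coefficients, Ore [6] showed that $P(f)\le n+2$ when $n\ne4,5$.

This note concerns the intermediate case, where $f=gh$ and both factors are nonconstant and integer-valued. At a prime value of $f$, one of the factors equals $\pm1$. Hence $P(f)\le 2n$, an observation credited to Stäckel (see [2]). Chen, Kun, Pete, Ruzsa and Timár [2, Theorem 2] obtained the improvement
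$$P(f)<cn+o(n),\qquad c=1.8723406362\ldots. \tag{1.1}$$
Their proof, the only one known to me, starts from an inequality of Ruzsa [9] on products of differences of integers. It estimates the distances between the solutions of $g=1$ and those of $g=-1$, treats the remaining complex roots separately, and ends with the asymptotics of $1!\,2!\cdots m!$.

We give a short proof that needs only the triangle inequality and one polynomial multiplication. It also lowers the constant and makes the error term explicit.

**Theorem 1.** *If $f$ has degree $n$ and is a product of two nonconstant integer-valued polynomials, then*
$$P(f)\le \frac{13}{7}\,n+4 .$$

Since $13/7=1.857\ldots<c$, this contains (1.1). The other two theorems of [2], on integer coefficients and on positive primes, are independent of (1.1) and are not treated here.

Theorem 1 follows from a bound for a single factor, in which only the size of the values matters.

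**Theorem 2.** *Let $g$ be an integer-valued polynomial of degree $n\ge1$, and let $K\ge0$. Then*
$$\#\{m\in\mathbb Z: |g(m)|\le K\}\le \frac{13}{7}\,n+2K .$$

For fixed $K$, the bound given in [2, Section 3] for this quantity is $(1+4/e)n+O(\log n)$.

The proof has two steps. We move the roots of $g$ so that the integers in question become consecutive, and then we take finite differences. Both steps have antecedents in the work of Pólya. He showed in [7] that a monic polynomial of degree $n$ has modulus at least $n!/2^n$ at one of any $n+1$ integers. The proof in [1] of his theorem [8] on the measure of the set where a polynomial is small closes the gaps in that set by moving roots. Our first lemma is a discrete version of this device, carried out with McShane's formula [5] for extending a Lipschitz function. Polynomials with small values at consecutive integers were studied by Cohen, Shpilka and Tal [4], whose tools include a discrete form of Chebyshev's extremal theorem.

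## 2. Small values of integer-valued polynomials

Both theorems rest on the following two lemmas about polynomials with real coefficients.

**Lemma 2.1.** *Let $g\in\mathbb R[x]$ be nonconstant, and let $m_1<\dots<m_N$ be integers. There is a polynomial $G\in\mathbb R[x]$, with the same degree and leading coefficient as $g$, such that*
$$|G(i)|\le |g(m_i)|\qquad (i=1,\dots,N).$$

*Proof.* For $z\in\mathbb C$ define the real number
$$\varphi(z)=\min_{1\le j\le N}\bigl(j+|z-m_j|\bigr).$$
Fix $i$. The choice $j=i$ gives $\varphi(z)\le i+|z-m_i|$. For every $j$ we have $|m_i-m_j|\ge i-j$, and so
$$j+|z-m_j|\ \ge\ j+|m_i-m_j|-|z-m_i|\ \ge\ i-|z-m_i| .$$
Together these give
$$|i-\varphi(z)|\le|m_i-z|. \tag{2.1}$$
Write $g(x)=A\prod_k(x-z_k)$ over $\mathbb C$, and take $G(x)=A\prod_k(x-\varphi(z_k))$. Applying (2.1) to each factor proves the lemma. ∎

**Lemma 2.2.** *Let $G\in\mathbb R[x]$ have leading term $ax^n/n!$, where $n\ge1$ and $|a|\ge1$, and let $K\ge 0$. If $|G|\le K$ at $N$ consecutive integers, then $N\le \frac{13}{7}n+2K$.*

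*Proof.* For a positive integer $d$ put
$$\Delta_dG(x)=\frac{G(x+d)-G(x)}{d}.$$
For every $k\ge1$, this operator turns the leading term $ax^k/k!$ into $ax^{k-1}/(k-1)!$.

By the triangle inequality, $\Delta_2$ preserves the bound $K$ while shortening the run of consecutive integers by $2$. Thus it removes one degree at the cost of two points. The operator
$$T=\Delta_1^3\,\Delta_2^2\,\Delta_3^2$$
does better. Writing $z$ for the shift $G(x)\mapsto G(x+1)$, we have
$$
\begin{aligned}
36\,T&=(z-1)^3(z^2-1)^2(z^3-1)^2\\
&=(z-1)(z^6-z^5-z^4+z^2+z-1)^2\\
&=z^{13}-3z^{12}+z^{11}+3z^{10}+z^9-3z^8-6z^7\\
&\qquad+6z^6+3z^5-z^4-3z^3-z^2+3z-1 .
\end{aligned}
\tag{2.2}
$$
The absolute values of these coefficients add up to $36$. So $T$ also preserves the bound $K$, and it removes seven degrees at the cost of only thirteen points.

Write $n-1=7q+r$ with $0\le r\le6$. Then $T^q\Delta_2^rG$ is a linear polynomial $ax+b$, and $|ax+b|\le K$ holds at no fewer than $N-13q-2r$ integers. As $|a|\ge1$, it can hold at no more than $2K+1$ integers. Therefore
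$$N\le 13q+2r+1+2K=\frac{13n+r-6}{7}+2K\le\frac{13}{7}\,n+2K. \qquad ∎$$

*Proof of Theorem 2.* Let $ax^n/n!$ be the leading term of $g$. Then $a=\Delta_1^ng(0)$ is a nonzero integer, so $|a|\ge1$. Suppose that $|g|\le K$ at $N\ge1$ distinct integers. Lemma 2.1 gives a polynomial $G$ with the same leading term and with $|G|\le K$ at $1,\dots,N$. Now apply Lemma 2.2. ∎

*Proof of Theorem 1.* Let $f=gh$, with $g$ and $h$ nonconstant and integer-valued. If $f(m)$ is prime, then $|g(m)|=1$ or $|h(m)|=1$. Theorem 2 with $K=1$ yields
$$P(f)\le\Bigl(\frac{13}{7}\deg g+2\Bigr)+\Bigl(\frac{13}{7}\deg h+2\Bigr)=\frac{13}{7}\,n+4. \qquad ∎$$

**Remark.** The operator $T$ was chosen because (2.2) can be checked by hand. A smaller constant results if one combines Lemma 2.1 with a classical formula instead of Lemma 2.2. Nothing above depends on this remark.

For $0\le k<N$, the discrete Chebyshev polynomial $t_k$ has degree $k$ and leading coefficient $\binom{2k}{k}$. These polynomials are orthogonal on $\{0,\dots,N-1\}$, and
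$$\sum_{i=0}^{N-1}t_k(i)^2=\frac{(N+k)!}{(2k+1)\,(N-k-1)!}$$
(see [10, §2.8]). Let $g$ be integer-valued of degree $n$, with $|g|\le K$ at $N>n$ integers, and take $G$ from Lemma 2.1. Expand $G(x+1)$ in terms of $t_0,\dots,t_n$. The coefficient of $t_n$ has modulus at least $1/\bigl(n!\binom{2n}{n}\bigr)$, so orthogonality gives
$$NK^2\ \ge\ \sum_{i=1}^NG(i)^2\ \ge\ \binom{N+n}{2n+1}\Big/\binom{2n}{n}. \tag{2.3}$$

Take $N=\lceil\lambda n\rceil$ with $\lambda>1$ fixed. By Stirling's formula, the logarithm of the right side of (2.3) is $n\psi(\lambda)+O(\log n)$, where
$$\psi(\lambda)=(\lambda+1)\log(\lambda+1)-(\lambda-1)\log(\lambda-1)-4\log2 .$$
The function $\psi$ is increasing and vanishes at $\gamma=1.5876\ldots$. For fixed $K$ and $\lambda>\gamma$, inequality (2.3) therefore fails when $n$ is large. Hence $|g|\le K$ at no more than $\lambda n+O_{\lambda,K}(1)$ integers. Applying this to both factors of $f$ gives $P(f)\le\gamma n+o(n)$ in the setting of Theorem 1.
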